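# Fine nerves of ANRs and the Alexandroff–Borsuk problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Alexandroff–Borsuk problem asks whether a compact $n$-dimensional ANR admits arbitrarily fine maps onto $n$-dimensional polyhedra that are homotopy equivalences. It is answered affirmatively for every $n\ne2$, with the polyhedra realized as nerves of open covers. In dimension two, the same conclusion is obtained for spaces with a locally strictly convex metric.

### Preface

Polyhedra detect the dimension of a compact ANR by a theorem of Alexandroff, and its homotopy type by a theorem of West. The polyhedra supplied by the first theorem usually have too much homology. Those supplied by the second, once their dimension has been lowered, need no longer resemble the space locally. This note is about making one polyhedron serve both purposes.

## 1 Introduction

In 1928, P Alexandroff [1] proved that a compact metric space has dimension at most $n$ exactly when it admits, for every $\varepsilon>0$, an $\varepsilon$-map to a polyhedron of dimension at most $n$. Here an *$\varepsilon$-map* is a map whose point inverses have diameter less than $\varepsilon$. In 1954, K Borsuk [2] asked whether every compact absolute neighbourhood retract (ANR) has the homotopy type of a polyhedron, and J West [19] showed that it does. By Wall [17], the polyhedron can be taken $n$-dimensional if the ANR has dimension $n\ge3$.

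The *Alexandroff–Borsuk ANR problem* asks for a single map with both properties. It is stated as open by Karimov and Repovš [10, Problems 1.1 and 1.2] in terms of nerves, and by Cencelj, Karimov and Repovš [4] in terms of $\varepsilon$-maps. The latter authors solve it for the non-triangulable manifolds of Freedman, Galewski–Stern and Manolescu. For an $n$-dimensional absolute retract, [10] provides fine covers with contractible nerve of dimension $2n+1$. Ferry [7] shows that finite-dimensional compact ANRs, among other spaces, are limits of uniformly locally contractible polyhedra of some bounded dimension. We obtain the exact dimension.

**Theorem 1.** *Let $X$ be a compact ANR and let $n\ne2$ be a non-negative integer. The following are equivalent.*

(a) *$\dim X\le n$.*

(b) *For every $\varepsilon>0$, some $\varepsilon$-map of $X$ onto a polyhedron of dimension at most $n$ is a homotopy equivalence.*

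(c) *For every $\varepsilon>0$, there is a finite cover of $X$ of order at most $n+1$, by open sets of diameter less than $\varepsilon$, with a canonical map onto its nerve that is a homotopy equivalence.*

Throughout, ANRs are metric spaces, and polyhedra and CW complexes are finite. A *canonical map* is one whose barycentric coordinates vanish outside the corresponding members of the cover.

We do not settle the case $n=2$ for arbitrary ANRs. We do settle it under a convexity hypothesis, defined in Section 6, which holds for instance when the curvature is bounded above.

**Theorem 2.** *Let $X$ be a compact, locally strictly convex metric space of dimension at most $2$. Then statements* (b) *and* (c) *of Theorem 1 hold with $n=2$.*

For geodesically complete two-dimensional spaces with curvature bounded above, polyhedral approximations are due to Nagano, Shioya and Yamaguchi [12]. Theorem 2 assumes neither a curvature bound nor geodesic completeness.

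The argument is arranged as follows. Section 2 sets up approximations of $X$ by complexes, and obtains one of unbounded dimension from Hilbert cube manifold theory. Section 3 lowers its dimension to $n$ in one step, by splitting an idempotent on the chain complex with maps that move chains only slightly. Section 4 passes from complexes to polyhedra and nerves, and Section 5 deduces Theorem 1. For Theorem 2 we start instead from the nerve of a cover by balls, and show that it is built by coning off subcomplexes with the homotopy type of graphs (Sections 6 and 7).

## 2 Review of ANRs and approximations

Let $X$ be a non-empty compact ANR, let $I=[0,1]$, and let $Q=I^{\mathbb N}$. We use three known facts.

**(F1)** For every $\varepsilon>0$, sufficiently close maps into $X$ are homotopic by a homotopy with tracks of diameter less than $\varepsilon$. In particular, $X$ is uniformly locally contractible [3].

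**(F2)** If $\dim X\le n$, there are polyhedra $N_i$ of dimension at most $n$ and maps $u_i\colon X\to N_i$, $v_i\colon N_i\to X$ with $v_iu_i\to\mathrm{id}_X$ uniformly. One takes nerves of fine covers [3].

**(F3)** There is a polyhedron $K$ with $X\times Q$ homeomorphic to $K\times Q$. This combines Edwards' ANR theorem with Chapman's triangulation theorem [5].

A *complex over $X$* is a CW complex $K$ with a map $p\colon K\to X$. We use the following terms.

- The *size* of a subset $A\subset K$ is the diameter of $p(A)$. The size of a map into $K$ is that of its image.
- The *carrier* of $A$ is the smallest subcomplex containing it. The size of a cellular chain is that of the carrier of its cells.
- The *mesh* of $K$ is the largest size of the carrier of a cell.
- The *width* of a homotopy is the supremum of the sizes of its tracks.

Passing from a set to its carrier increases the size by at most twice the mesh. Cellular approximation is always performed cell by cell, so that the image of each subcomplex stays within the carrier of its original image.

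For a sequence $(K_i,p_i)$ of complexes over $X$, a phrase such as "every small $\alpha$ has a small $\beta$" has a precise meaning. For every $\varepsilon>0$ there are $\delta>0$ and $i_0$ such that, for $i\ge i_0$, every $\alpha$ in $K_i$ of size less than $\delta$ has a $\beta$ of size less than $\varepsilon$. Finitely many such statements may be applied in succession, and errors tending to zero with $i$ may be absorbed. We freely discard finitely many terms of a sequence.

**Definition 2.1.** A sequence $(K_i,p_i)$ is an *approximation* of $X$ if the meshes tend to zero, $p_i(K_i)\to X$ in the Hausdorff metric, and the following holds for each $j\ge0$.

$(C_j)$ Every small map $S^j\to K_i$ has a small extension $D^{j+1}\to K_i$.

**Lemma 2.2.** *If $\dim X\le n$, then $X$ has an approximation by simplicial complexes $K_i$ whose identity maps can be deformed into the $n$-skeleta by homotopies of width tending to zero.*

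*Proof.* Identify $X\times Q$ with $K\times Q$ by (F3). Let $\pi$ be the projection to $X$, and let $z(x)=(x,0)\in X\times Q$. Put $K_i=K\times I^i\times\{0\}$ and $p_i=\pi|K_i$, and triangulate $K_i$ with mesh less than $1/i$. The projections $r_i\colon K\times Q\to K_i$ converge uniformly to the identity. Hence the maps $f_i=r_iz$ satisfy $p_if_i\to\mathrm{id}_X$ uniformly, and in particular $p_i(K_i)\to X$.

Contracting the second factor of $X\times Q$ deforms the identity to $z\pi$ within the fibres of $\pi$. Restricting to $K_i$ and composing with $r_i$ gives homotopies $\mathrm{id}_{K_i}\simeq f_ip_i$ of width tending to zero. A small sphere $\alpha$ in $K_i$ is thereby deformed to $f_ip_i\alpha$, which has a small null-homotopy by (F1). This proves $(C_j)$.

By (F1) and (F2), there are homotopies $f_ip_i\simeq(f_iv_i)u_ip_i$ of width tending to zero. Finally, simplicial approximation moves $f_iv_i\colon N_i\to K_i$ into the $n$-skeleton, with width at most the mesh. ∎

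The next two lemmas are forms of the controlled Hurewicz and Whitehead theorems; compare Quinn [15] and Petersen [14]. We include the short proofs.

**Lemma 2.3.** *Let $(K_i,p_i)$ have mesh tending to zero and satisfy $(C_0)$ and $(C_1)$. The following are equivalent.*

(a) *$(C_j)$ holds for every $j$.*

(b) *For each $j\ge2$, every small cellular $j$-cycle bounds a small cellular chain.*

*Proof.* If $(C_0),\dots,(C_k)$ hold, the inclusion of a small subcomplex of dimension at most $k$ has a small extension over its cone, constructed skeleton by skeleton. This gives (a) $\Rightarrow$ (b).

Conversely, assume (b) and $(C_0),\dots,(C_{j-1})$, where $j\ge2$. By (b), a small map $\alpha\colon S^j\to K_i$ is null-homologous in a small subcomplex $Z$. The inclusion of $Z$ has a small extension to $Z\cup\mathrm{Cone}(Z^{(j-1)})$. This complex is $(j-1)$-connected, so $\alpha$ is null-homotopic in it by the Hurewicz theorem. ∎

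**Lemma 2.4.** *Let $X$ be finite-dimensional, and let $(K_i,p_i)$ be an approximation of bounded dimension. For large $i$, the map $p_i$ has a homotopy inverse $f_i$, and these can be chosen with $p_if_i\to\mathrm{id}_X$ uniformly.*

*Proof.* We begin with an extension principle. Let $(Z_i,g_i)$ be complexes over $X$, of bounded dimension and with mesh tending to zero. Let $h_i$ map a subcomplex of $Z_i$ to $K_i$, with $d(p_ih_i,g_i)\to0$ on that subcomplex. Then $h_i$ extends to $Z_i$ with $d(p_ih_i,g_i)\to0$. Indeed, vertices are handled by $p_i(K_i)\to X$ and $(j+1)$-cells by $(C_j)$, in boundedly many stages.

Apply this to $(N_i,v_i)$ from (F2), finely triangulated, and the empty subcomplex. We get $h_i\colon N_i\to K_i$, and $f_i=h_iu_i$ satisfies $p_if_i\to\mathrm{id}_X$. By (F1), $p_if_i\simeq\mathrm{id}_X$ for large $i$. Now apply the principle to $K_i\times I$, mapped to $X$ by $p_i$ on the first factor, with the maps $\mathrm{id}$ and $f_ip_i$ on its two ends. This gives $f_ip_i\simeq\mathrm{id}$. ∎

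## 3 Splitting a controlled idempotent

Fix $n\ge3$, suppose that $\dim X\le n$, and let $(K_i,p_i)$ be as in Lemma 2.2. We suppress the index $i$ and write $C_*$ for the integral simplicial chain complex of $K=K_i$.

Call a sequence of homomorphisms between chain groups *controlled* if the size of a simplex together with its image tends to zero, uniformly over all simplices. The boundary $\partial$ is controlled, and so are sums and composites of controlled homomorphisms.

Since $\dim K_i$ is unbounded, removing cells one dimension at a time might accumulate errors. We therefore collect all high dimensions at once, as in the folding of a contractible complex in simple homotopy theory (see Cohen [6]). Put
$$E=C_n\oplus C_{n+2}\oplus\cdots,\qquad F=C_{n+1}\oplus C_{n+3}\oplus\cdots,$$
and write $x_j$ for the component of $x$ in $C_j$.

**Lemma 3.1.** *There are controlled homomorphisms $a\colon F\to E$ and $b\colon E\to F$ with the following properties.*

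(a) *$ba=1$.*

(b) *$(ay)_n=\partial y_{n+1}$ for all $y\in F$.*

(c) *If $x\in E$ and $x_n$ is a boundary, then $abx=x$.*

*Proof.* Make the homotopy of Lemma 2.2 cellular. Its final map lands in the $n$-skeleton, so it yields controlled maps $t\colon C_j\to C_{j+1}$ with $\partial t+t\partial=1$ on $C_j$ for $j>n$. In these degrees,
$$\partial t\partial=\partial,\qquad \partial t\,t\partial=(1-t\partial)t\partial=0.$$
Put $s=t\partial t$ on $C_j$ for $j\ge n$. The first identity gives $\partial s+s\partial=1$ in degrees above $n$. The second gives $s^2=t(\partial tt\partial)t=0$.

On $E\oplus F$, let $\partial'$ be zero on $C_n$ and equal to $\partial$ elsewhere. Let $a$ and $b$ be the restrictions of $\partial'+s$ to $F$ and $E$. Then (b) holds. The square $(\partial'+s)^2$ is the identity in degrees above $n$ and is $\partial s$ on $C_n$. This gives (a). It also gives (c), because $\partial s\partial=\partial$ on $C_{n+1}$. ∎

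The idempotent $1-ab$ has image isomorphic to $C_n/\partial C_{n+1}$. It is the local counterpart of the projective module in Wall's finiteness obstruction [17], and the lemma gives it a free complement with control. We now realize this splitting by cells.

**Proposition 3.2.** *If $n\ge3$ and $\dim X\le n$, then $X$ has an approximation by CW complexes of dimension at most $n$.*

*Proof.* Choose a vertex $v_\sigma$ of each simplex $\sigma$ of $K$. Form $L$ from $K^{(n-1)}$ by wedging on an $(n-1)$-sphere $S_\tau$ at $v_\tau$ for each basis simplex $\tau$ of $F$. Let $q\colon L\to K$ collapse these spheres.

For each basis simplex $\sigma$ of $E$, write $b\sigma=\sum_\tau b_{\tau\sigma}\tau$. Whenever $b_{\tau\sigma}\ne0$, choose an edge path $\gamma_{\tau\sigma}$ from $v_\sigma$ to $v_\tau$. Let $W_\sigma\subset K$ be the union of $\sigma$ and these paths. By $(C_0)$ and the control on $b$, the paths can be chosen so that the sizes of the $W_\sigma$ tend to zero uniformly.

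Let $L_\sigma$ be the union of $W_\sigma^{(n-1)}$ and the spheres $S_\tau$ with $b_{\tau\sigma}\ne0$. Attach an $n$-cell $e_\sigma$ to $L$ along a representative of
$$\beta_\sigma+\sum_\tau b_{\tau\sigma}\,\gamma_{\tau\sigma}\cdot[S_\tau]\ \in\ \pi_{n-1}(L_\sigma,v_\sigma).$$
Here $\beta_\sigma$ is the class of the boundary of $\sigma$ if $\dim\sigma=n$, and is zero otherwise. The image of this element under $q$ vanishes in $\pi_{n-1}(W_\sigma)$, so $q$ extends over $e_\sigma$ with values in $W_\sigma$.

We obtain a complex $Z$ of dimension at most $n$, which we regard as a complex over $X$ through $pq$. Its mesh tends to zero. Its image converges to $X$, because $Z$ contains the vertices of $K$. Its cellular chain complex is
$$0\to E\xrightarrow{\ x\mapsto(\partial x_n,\,bx)\ }C_{n-1}\oplus F\xrightarrow{\ (z,y)\mapsto\partial z\ }C_{n-2}\to\cdots\to C_0 .$$
The size of a chain measured in $Z$ and its size measured in $K$ differ by an amount tending uniformly to zero.

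Since $n\ge3$, we have $Z^{(1)}=K^{(1)}$ and $K^{(2)}\subset Z$. By cellular approximation, $Z$ therefore inherits $(C_0)$ and $(C_1)$ from $K$. It remains to check condition (b) of Lemma 2.3, which holds for $K$.

In degrees $j\le n-2$, it is inherited because $Z^{(j)}=K^{(j)}$ and $K^{(j+1)}\subset Z$.

Let $(z,y)$ be a small $(n-1)$-cycle. Choose a small $w\in C_n$ with $\partial w=z$, taking $w=0$ if $z=0$. Put
$$x=w+a(y-bw).$$
This chain is small because $a$ and $b$ are controlled. Lemma 3.1(a) gives $bx=y$, and Lemma 3.1(b) gives $\partial x_n=\partial w=z$. Thus $x$ has boundary $(z,y)$.

Finally, let $x$ be a small $n$-cycle, so that $\partial x_n=0$ and $bx=0$. Then $x_n$ is a small cycle of $K$, hence a boundary. By Lemma 3.1(c), $x=abx=0$. ∎

## 4 Polyhedra and nerves

The usual replacement of a CW complex by a simplicial complex [9, Theorem 2C.5] respects approximations. We give a version general enough for both theorems.

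An *$n$-decomposition* of a complex $K$ is a filtration by subcomplexes
$$\emptyset=K[0]\subsetneq K[1]\subsetneq\cdots\subsetneq K[m]=K$$
of the following kind. Each $K[j]$ is obtained by attaching a contractible polyhedron $T_j$ along a map $\varphi_j\colon A_j\to K[j-1]$. Here $A_j$ is a subpolyhedron of $T_j$ that is empty or homotopy equivalent to a polyhedron of dimension at most $n-1$.

The sets $K[j]\setminus K[j-1]$ are the *blocks*. A union of blocks is *saturated* if it contains $\varphi_j(A_j)$ whenever it contains the $j$th block. The *hull* of a block is the smallest saturated set containing it. For example, the cells of an $n$-dimensional complex give an $n$-decomposition, whose hulls are the carriers of the cells.

**Lemma 4.1.** *Suppose that the terms of an approximation of $X$ have $n$-decompositions in which the largest size of a hull tends to zero. Then $X$ has an approximation by simplicial complexes of dimension at most $n$.*

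*Proof.* For each term $K$, we build a simplicial complex $P$ with one block for each block of $K$, and a map $q\colon P\to K$. For saturated $L\subset K$, the corresponding blocks will form a subcomplex $P_L$, and $q$ will restrict to a homotopy equivalence $P_L\to L$.

Suppose this done for $K[j-1]$. Let $L$ be the smallest saturated set containing $\varphi_j(A_j)$, and choose a homotopy equivalence $g\colon\Gamma\to A_j$ from a polyhedron of dimension at most $n-1$. After subdividing $\Gamma$, there is a simplicial map $\psi\colon\Gamma\to P_L$ with $q\psi\simeq\varphi_jg$ in $L$. Adjoin the simplicial mapping cone of $\psi$, or a new vertex if $A_j$ is empty. The new simplices have dimension at most $n$. Extend $q$ using this homotopy and a null-homotopy of $g$ in $T_j$. The gluing lemma for homotopy equivalences gives the required property for every saturated set whose last block is the $j$th.

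Regard $P$ as a complex over $X$ through $pq$, and subdivide so that the meshes tend to zero. Every hull meets $q(P)$, so the images converge to $X$.

Let $\alpha$ be a small sphere in $P$. Let $L$ be the union of the hulls of those blocks whose counterparts meet $\alpha$. Each of these hulls meets $q\alpha$, so $L$ is small. As $K$ satisfies every $(C_j)$, the sphere $q\alpha$ is null-homotopic in a small saturated set $L'\supset L$. Hence $\alpha$ is null-homotopic in $P_{L'}$, whose size is at most that of $L'$. ∎

**Lemma 4.2.** *Let $X$ be a connected, finite-dimensional compact ANR with more than one point. If $X$ has an approximation $(P_i,p_i)$ by simplicial complexes of dimension at most $n$, then statement* (c) *of Theorem 1 holds for this $n$.*

*Proof.* Take the homotopy equivalences $f_i\colon X\to P_i$ of Lemma 2.4, and suppress the index. We first make $f$ surjective.

As $X$ has no isolated points, we can choose distinct points $x_\sigma$ within $1/i$ of $p(\sigma)$, one for each simplex $\sigma$ of $P$. Near $x_\sigma$, push $f$ linearly towards $f(x_\sigma)$ using a cut-off function. In this way we may assume that $f$ is constant on disjoint open neighbourhoods $O_\sigma\ne X$ of the points $x_\sigma$.

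Choose $\lambda_\sigma\colon X\to I$ with support in $O_\sigma$ and $\lambda_\sigma(x_\sigma)=1$. It is onto, since $X$ is connected. By $(C_0)$ and the existence of space-filling curves, there are paths $\gamma_\sigma\colon I\to P$ that start at $f(x_\sigma)$ and cover $\sigma$, with sizes tending uniformly to zero. Redefine $f$ on $O_\sigma$ to be $\gamma_\sigma\lambda_\sigma$. The new map is onto. It is homotopic to the old one by a homotopy of width tending to zero, so we still have $pf\to\mathrm{id}_X$.

For each vertex $w$ of $P$, let $U_w$ be the preimage of its open star. Because $f$ is onto, the nerve of $\{U_w\}$ is exactly $P$, and $f$ is a canonical map. The order of the cover is at most $n+1$, and
$$\operatorname{diam}U_w\le2\,\mathrm{mesh}(P)+2\,d(pf,\mathrm{id}_X),$$
which tends to zero. ∎

## 5 Proof of Theorem 1 and applications

We first deal with dimension one, where the result is elementary.

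**Lemma 5.1.** *A one-dimensional compact ANR $X$ has an approximation by graphs.*

*Proof.* Since $\dim X=1$, maps from closed subsets of $X$ to the circle extend over $X$. So every simple closed curve in $X$ is a retract, and is not null-homotopic. By (F1), the diameters of such curves have a positive lower bound. In particular, the intersection of two sufficiently small arcs is empty, a point or an arc.

Choose a finite set whose open $1/i$-balls cover $X$. Using (F1), join each two of its points at distance less than $3/i$ by an arc, with diameters tending uniformly to zero. For large $i$, the union $\Gamma_i\subset X$ of these points and arcs is a finite graph: subdivide at the chosen points and at the endpoints of all pairwise intersections.

A small path in $X$ can be followed by a chain of the chosen points with steps less than $3/i$. This gives $(C_0)$. A small connected subgraph of $\Gamma_i$ contains no simple closed curve, so it is a tree. This gives $(C_j)$ for $j\ge1$. ∎

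*Proof of Theorem 1.* Each point inverse of a canonical map lies in a member of the cover, so (c) implies (b). Alexandroff's theorem gives (b) $\Rightarrow$ (a).

Assume (a). The space $X$ has finitely many components, each an open and compact ANR. One-point components are trivial, so we may assume that $X$ is connected with more than one point. Then $n\ge1$. By Lemma 5.1 or Proposition 3.2, $X$ has an approximation by CW complexes of dimension at most $n$. Lemmas 4.1 and 4.2 now give (c). ∎

The first application answers [10, Problem 1.2] for $n\ne2$.

**Corollary 5.2.** *Every compact absolute retract of dimension $n\ne2$ has arbitrarily fine open covers of order $n+1$ with contractible nerve.* ∎

The construction also gives approximations inside Euclidean space.

**Corollary 5.3.** *Let $X\subset\mathbb R^m$ be a compact ANR of dimension $n\ne2$, where $m\ge2n+1$. Then $X$ is the Hausdorff limit of polyhedra $P_i\subset\mathbb R^m$ of dimension at most $n$ that are homotopy equivalent to $X$ and are locally contractible uniformly in $i$.*

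*Proof.* Take an approximation $(P_i,p_i)$ by simplicial complexes of dimension at most $n$. By general position, $p_i$ is within $1/i$ of a piecewise linear embedding in $\mathbb R^m$. Lemma 2.4 gives the homotopy equivalences. The cone extension in the proof of Lemma 2.3 gives uniform local contractibility. ∎

## 6 Convex metrics

Call a compact metric space $X$ *locally strictly convex* if there is $R>0$ with the following two properties.

1. Points at distance at most $2R$ are joined by a unique geodesic.
2. If $y\ne z$ are at distance at most $R$ from $x$, every interior point $w$ of the geodesic from $y$ to $z$ satisfies
$$d(x,w)<\max\{d(x,y),d(x,z)\}.\tag{6-1}$$

Compact locally $\mathrm{CAT}(\kappa)$ spaces are examples. By uniqueness and the Arzelà–Ascoli theorem, the geodesics in question depend continuously on their endpoints. A non-empty intersection of open balls of radius at most $R$ is convex, hence contractible. Thus $X$ is locally contractible, and is an ANR if it is finite-dimensional [3].

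Let $N$ be the nerve of a finite indexed family of such balls, and let $B_\sigma$ be the intersection corresponding to a simplex $\sigma$. Working over the skeleta of the barycentric subdivision, choose $p\colon N\to X$ sending the simplex given by $\sigma_0\subset\dots\subset\sigma_k$ into $B_{\sigma_0}$. By the nerve theorem [9, Section 4.G], $p$ restricts to a homotopy equivalence from the nerve of each subfamily to its union.

The following lemma is where dimension two is used to produce graphs.

**Lemma 6.1.** *Let $V$ be an ANR of dimension at most $2$, not necessarily compact, and let $A$ be a polyhedron. If there are homotopy equivalences $g_0,g_1\colon A\to V$ with disjoint images, then $A$ is homotopy equivalent to a graph.*

*Proof.* Let $M$ be a local coefficient system on $V$, let $k\ge2$, and put $Y_j=g_j(A)$. We use sheaf cohomology. It agrees with singular cohomology on $V$ and $A$, and vanishes above the covering dimension [8]. In particular $H^{k+1}(V,Y_0\sqcup Y_1;M)=0$, so the restriction
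$$H^k(V;M)\to H^k(Y_0;M)\oplus H^k(Y_1;M)$$
is onto. Given $\alpha\in H^k(V;M)$, choose $\beta$ restricting to $(\alpha|Y_0,0)$. Then $g_1^*\beta=0$, so $\beta=0$. Hence $g_0^*\alpha=g_0^*\beta=0$, so $\alpha=0$. Therefore $A$ has no cohomology in degrees at least $2$, with any local coefficients.

Let $G$ be the fundamental group of a component of $A$, and let $C_*$ be the chain complex of its universal cover. For $k\ge2$, the cocycle $C_k\to C_k/\partial C_{k+1}$ is a coboundary, so it vanishes on cycles. Thus the universal cover is contractible. The cocycle $\partial\colon C_2\to\partial C_2$ is also a coboundary, so $\partial C_2$ is a summand of $C_1$. Consequently
$$0\to C_1/\partial C_2\to C_0\to\mathbb Z\to0$$
is a projective resolution over $\mathbb ZG$. By Stallings [16], a finitely generated group of cohomological dimension at most one is free. The component is therefore homotopy equivalent to a finite graph. ∎

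**Lemma 6.2.** *Let $X$ be locally strictly convex with $\dim X\le2$. Consider finitely many open balls $B(x_j,r_j)$ with $0<r_j\le R$. If some point $c$ satisfies $d(x_j,c)\le r_j$ for all $j$, then the nerve $A$ of these balls is homotopy equivalent to a graph.*

*Proof.* Let $V$ be the union of the balls and $p\colon A\to V$ the homotopy equivalence above. For $y\in V$, let $h_\theta(y)$ be the point a fraction $\theta$ of the way along the geodesic from $y$ to $c$. By (6-1), $h_\theta$ maps each ball into itself for $\theta<1$.

If $c\in V$, this homotopy contracts $V$. Otherwise the compact set $p(A)$ has positive distance from $c$. For $\theta<1$ close to $1$, the homotopy equivalences $p$ and $h_\theta p$ then have disjoint images, and Lemma 6.1 applies. ∎

## 7 Proof of Theorem 2

Let $X$ be as in Theorem 2. We decompose a nerve by letting its balls grow one at a time. The sweep is modelled on Wegner's treatment of nerves of convex sets [18].

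**Proposition 7.1.** *The nerve of a finite ordered family of open balls of radius $r\le R$ in $X$ has a $2$-decomposition with the following properties.*

(a) *Each block consists of open simplices with a common last vertex. We say that the block belongs to the corresponding ball.*

(b) *A block belonging to a ball $B$ is attached along blocks belonging to $B$ or to earlier balls that meet $B$.*

*Proof.* Let $N$ be the nerve of the balls preceding $B(x,r)$, and denote the new vertex by $x$. For a simplex $\sigma$ of $N$, let $D_\sigma$ be the intersection of the corresponding closed balls. Put $D_\emptyset=X$, and in all cases put $t_\sigma=d(x,D_\sigma)$.

By (6-1), the geodesic from a point of $B_\sigma$ to a point of $D_\sigma$ lies in $B_\sigma$, except perhaps for its endpoint. So $D_\sigma$ is the closure of $B_\sigma$, and
$$B_\sigma\cap B(x,t)\ne\emptyset\iff t_\sigma<t.\tag{7-1}$$
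The new simplices are therefore the joins $x*\sigma$ with $t_\sigma<r$, where $\sigma$ may be empty. For each such $\sigma$, inequality (6-1) shows that $D_\sigma$ has a unique point $c_\sigma$ nearest to $x$.

Group the new simplices into blocks according to the value of $c_\sigma$. Add these blocks in order of non-decreasing $d(x,c_\sigma)$.

Consider the block with value $c$, and put $t=d(x,c)$. Let $S\subset N$ be the nerve of those earlier balls whose closures contain $c$, and let $T=x*S$. This is a cone, hence contractible. If $\sigma$ is empty or a simplex of $S$, then $c\in D_\sigma$. Hence $t_\sigma\le t$, with equality exactly when $c_\sigma=c$. Conversely, every simplex of the block lies in $T$.

It follows that adding the block attaches $T$ along the subcomplex
$$A=S\cup\{x*\sigma\in T: t_\sigma<t\},$$
which is already present. By (7-1), $A$ is the nerve of the balls defining $S$ together with $B(x,t)$, the latter omitted if $t=0$. All the corresponding closed balls contain $c$. By Lemma 6.2, $A$ is empty or homotopy equivalent to a graph.

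We thus have a $2$-decomposition satisfying (a). Property (b) holds because every vertex of $S$ is joined to $x$. ∎

*Proof of Theorem 2.* As before, we may assume that $X$ is connected with more than one point.

Fix $\eta>0$. There is a cover of $X$ by three finite families, each consisting of disjoint closed sets of diameter less than $\eta$. To obtain it, map $X$ canonically to the nerve of a fine cover of order at most $3$. Then pull back the closed stars, in the second barycentric subdivision, of the barycentres of the simplices of dimensions $0$, $1$ and $2$ respectively.

Choose $r\le\min\{\eta,R\}$ so that distinct members of any one family are more than $2r$ apart. Cover each member by finitely many open $r$-balls centred in it. Order all these balls with those from the first family first, then those from the second, then those from the third. Let $p\colon N\to X$ be their nerve, mapped to $X$ as in Section 6.

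As $\eta$ runs through a sequence tending to zero, these nerves form an approximation. The mesh is at most $4r$, and every ball contains the image of its vertex, so only $(C_j)$ needs checking. If $\alpha$ is a small sphere in $N$, the balls corresponding to the vertices of its carrier lie in a small ball $O$. Let $N'$ be the nerve of the balls of the cover that meet $O$. Their union contains the contractible set $O$, so $p\alpha$ is null-homotopic in that union. By the nerve theorem, $\alpha$ is null-homotopic in $N'$, which is small.

Give $N$ the decomposition of Proposition 7.1, and take a block belonging to $B(x,r)$. Every block in its hull belongs to a ball reached from $B(x,r)$ by a descending chain of successively intersecting balls. Such a chain changes family at most twice. While it stays in one family, its centres stay in one member of that family. All its centres therefore lie within $3\eta+4r$ of $x$.

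Moreover, $p$ maps each simplex to within $3r$ of the centre of its last ball. So the image of the hull lies within $3\eta+7r$ of $x$, and the sizes of the hulls tend uniformly to zero. Lemmas 4.1 and 4.2, with $n=2$, give statement (c), and hence (b). ∎

**Remark 7.2.** For an arbitrary two-dimensional compact ANR, Theorem 1 with $n=3$ gives fine covers of order at most $4$ whose nerves have the right homotopy type. Whether order $3$ is always possible remains open. In Proposition 3.2 the spheres $S_\tau$ would become circles, and the verification of $(C_1)$ would break down. The same exception occurs in Wall's theorem without control (see Kramer [11, Theorem 8.1]). A counterexample to Wall's $D(2)$ problem has been announced in [13], which indicates that a proof in dimension two must use more than domination by a $2$-complex.
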